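\documentclass{siamltex}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xb}{\overline{X}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Clustering and Loss of Accuracy of the Square Root\\ Ensemble Kalman Filter for Large Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear models, square root ensemble Kalman filters approach the Kalman filter as the ensemble grows. We prove that for chaotic models the long-time behavior can be the reverse. For an open and dense set of scalar expanding models, observed with small noise $\eps$, the time-averaged mean square error of the Ensemble Transform Kalman Filter (ETKF) with $N$ members exceeds that of the exact Bayesian filter by a relative amount of at least $c\min\{1,\eps^2N\}$. This holds for every $N$ above a fixed constant, after $O(1/\eps)$ assimilation cycles. Under a pinching condition on the model, the bound is sharp, no unbiased square root filter has an excess of larger order, and random rotations reduce the excess to $O(\eps^2)$ uniformly in $N$. The cause is the collapse of the ensemble to a cluster and outliers, long known from simulations. We also prove this collapse, and a relative covariance error of exact order $\eps\sqrt N$ when that number is small, for a class of partially observed hyperbolic models with one unstable direction in Hilbert space.
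\end{abstract}

\section{Introduction}

An ensemble Kalman filter tracks the state of a dynamical system by running $N$ copies of a model and correcting them whenever data arrive. In an unbiased square root filter, the corrected ensemble has exactly the mean and covariance that the Kalman formulas prescribe. The standard examples are the Ensemble Transform Kalman Filter (ETKF) with the symmetric square root \cite{Bishop,Hunt}, the Ensemble Adjustment Kalman Filter (EAKF) \cite{Anderson01}, and the filter of Whitaker and Hamill \cite{WH}; see \cite{Tippett}. These filters run for very many cycles on chaotic models, and their cost is dominated by the $N$ model runs. One would therefore like to know how their long-time accuracy depends on $N$.

The existing theory supports the view that more members are better. Following \cite{LeGland,MCB}, Kwiatkowski and Mandel \cite{KM} proved that for a linear model all unbiased square root filters converge to the Kalman filter at the rate $1/\sqrt N$ at each fixed time. Cheng, Sanz-Alonso, and Waniorek \cite{CSW} obtained this rate uniformly in time for deterministic, hyperbolic, detectable linear models. Other long-time results in the linear case are in \cite{DNR,HPS}. For nonlinear models, large ensemble limits on finite time intervals are given in \cite{CMSV,JBHM,LS,LeGland}. Long-time error bounds at the level of the observation noise are known for hyperbolic systems \cite{GTH} and, with covariance inflation, for dissipative systems \cite{KLS,SW}. These bounds do not compare the error with the smallest possible one.

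Simulations show a different picture. Lawson and Hansen \cite{LH} found that, under nonlinear dynamics, deterministic filters tend to produce a tight cluster together with an outlier that supplies the variance. Anderson \cite{Anderson10} exhibited this in a scalar model with an unstable equilibrium, and reported errors of the EAKF that grow with the ensemble size in a chaotic model. Amezcua, Ide, Bishop, and Kalnay \cite{AIBK}, who call the effect ensemble clustering, found that it can be reversed when the nonlinearity varies in time. Random rotations of the ensemble are a common remedy \cite{Evensen,SO}. A mathematical study of outliers in a single analysis step is in \cite{LBS}. We know of no proof that clustering occurs along chaotic trajectories, and of no estimate of what it costs.

This paper provides both. Let the model be the lift to the real line of an expanding circle map, observed with Gaussian noise of size $\eps$. Let $x_k$ be the true state, $\hat x_k$ the exact posterior mean, and $\Xb_k$ the mean of the ETKF, which here coincides with the other two filters. For an open and dense set of models, we prove that
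\begin{equation}\label{eq:intro}
\frac{\sum_{k=1}^T E|\Xb_k-x_k|^2}{\sum_{k=1}^T E|\hat x_k-x_k|^2}\ \ge\ 1+c\min\{1,\eps^2N\}
\end{equation}
for all small $\eps$, all $N\ge N_0$, and all $T\ge C/\eps$. Under a pinching condition, the reverse inequality holds with another constant. Ten members are then asymptotically optimal as $\eps\to0$, while every ensemble with $N\ge\eps^{-2}$ members is worse by a fixed factor. This happens for models arbitrarily close to a linear one, and it does not happen with random rotations. A second theorem treats partially observed models in Hilbert space with one unstable direction.

The proof follows the shape of the ensemble, that is, the ensemble up to affine maps. The analysis step leaves the shape unchanged, so the small distortions made by the forecasts accumulate. Their sign varies chaotically, but a weighted average $\beta$ of the curvature of the model is generically nonzero. Our main tool is a nonnegative function of the shape which vanishes when all members but the largest coincide. Its change in one cycle can be computed with an error independent of $N$, and on average it decreases unless the ensemble is clustered. In a clustered ensemble, the members that carry the variance lie at a distance of at least the order of $\min\{1,\eps\sqrt N\}$ from the rest. They sample the slope of the model at the wrong place, and this spoils the gain.

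The results concern deterministic models and filters without inflation or localization. We do not treat several unstable directions, and in the Hilbert space case we assume $\beta\neq0$ without proving that it is generic. Besides the new function of the shape, we use the integration by parts behind the van Trees inequality \cite{GL}, the approximation of interval maps by M\"obius maps \cite{dMvS}, and the graph transform \cite{HPS}.

Section~\ref{sec:notation} collects background material, and Section~\ref{sec:alg} defines the filters. Section~\ref{sec:compare} compares them with a linearized Kalman filter. The function of the shape is constructed in Section~\ref{sec:shape} and applied in Section~\ref{sec:cluster}. Genericity is proved in Section~\ref{sec:generic}, and the main theorems are in Section~\ref{sec:main}.

\section{Notation and preliminaries}\label{sec:notation}

We write $|\cdot|$ for vector and operator norms, $|\cdot|_1$ for the trace norm, and $\|Z\|_p=(E|Z|^p)^{1/p}$. The operator $u\otimes v$ maps $w$ to $(v,w)u$. The positive constants $c$, $C$, and those implied by $O(\cdot)$ may change from line to line. They depend on the fixed data of the problem, but never on the noise level $\eps\le1$, the ensemble size, the time, or the parameter $\delta$ introduced below. Throughout,
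\[
\nu=\eps\sqrt N .
\]

\subsection{Ensembles}
As in \cite{KM}, ensemble covariances are normalized by the number of members. For $y\in\R^n$ with mean $\bar y$, put
\begin{equation}\label{eq:s}
s(y)^2=\frac1n\sum_i(y_i-\bar y)^2=\frac1{2n^2}\sum_{i,j}(y_i-y_j)^2 .
\end{equation}
Scalar functions act on vectors entrywise. The function $s$ is a seminorm, and $s(g(y))\le\operatorname{Lip}(g)\,s(y)$. The standardized entries of $y$ are $z_i=(y_i-\bar y)/s(y)$. They satisfy $|z_i|\le\sqrt n$, and the skewness of $y$ is $\sk(y)=n^{-1}\sum_iz_i^3$.

\subsection{Expanding maps}
Fix an integer $D\ge2$. Let $\mathcal E_D$ be the set of $C^3$ maps $f:\R\to\R$ with $f(x+1)=f(x)+D$ and $f'>1$, with the topology of the $C^3$ norm. These are periodic perturbations of the linear model $x\mapsto Dx$, and their dynamics modulo $1$ is chaotic. Write
\[
a=\min f',\qquad b=\max f',\qquad h=\frac{f''}{2f'},\qquad f[x,y]=\int_0^1f'(x+t(y-x))\,dt .
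\]
The transfer operator acts on $1$-periodic functions by $\mathcal L\psi(x)=\sum_{j=0}^{D-1}(\psi/f')(f^{-1}(x+j))$. We use two standard facts. First, there is a positive probability density $\rho=\mathcal L\rho$ of class $C^1$ on the circle, and
\begin{equation}\label{eq:mix}
\sup\Big|\mathcal L^k\psi-\rho\int_0^1\psi\Big|\le Ce^{-ck}|\psi|_{C^1},
\end{equation}
with constants locally uniform in $f$ \cite{Baladi,Liverani}. Second, for each periodic $\psi\in C^1$ and $\eta>0$ there are $c,C$ such that, for all $L\ge1$,
\begin{equation}\label{eq:ld}
\operatorname{Leb}\Big\{x\in[0,1]:\Big|\frac1L\sum_{j=0}^{L-1}\psi(f^j(x))-\int_0^1\psi\rho\Big|>\eta\Big\}\le Ce^{-cL};
\end{equation}
see \cite{Kifer,Young}.

Let $g_j=f^{-j}$. The chain rule gives $0<g_j'\le a^{-j}$ and $|g_j''|\le Cg_j'$. For $n\ge1$, define
\[
\mathcal J_n=\sum_{j=0}^{n-1}(g_j')^2,\qquad \psi_n=\big(h\,\mathcal J_n^{-1/2}\big)\circ f^n .
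\]
Then $1\le\mathcal J_n\le(1-a^{-2})^{-1}$ and $|\mathcal J_n'|\le C$. The function $\psi_n$ is $1$-periodic and $C^1$, and
\begin{equation}\label{eq:psi}
|\psi_k-\psi_n\circ f^{k-n}|\le Ca^{-2n},\qquad k\ge n .
\end{equation}
Hence the limit
\[
\beta=\beta(f)=\lim_{n\to\infty}\int_0^1\psi_n\rho
\]
exists. Since $\int_0^1\psi_n\circ f^{k-n}=\int_0^1\psi_n\,\mathcal L^{k-n}1$, the choice $n=\lceil k/2\rceil$ in (\ref{eq:psi}) and (\ref{eq:mix}) give
\begin{equation}\label{eq:betarate}
\Big|\int_0^1\psi_k-\beta\Big|\le Ce^{-ck},\quad\text{locally uniformly in }f .
\end{equation}

\begin{definition}
The model $f\in\mathcal E_D$ is nondegenerate if $\beta(f)\ne0$ and $f'''>0$ at every point where $f'=a$.
\end{definition}

Replacing $f(x)$ by $-f(-x)$ changes the sign of $\beta$ and preserves nondegeneracy.

\section{Definitions and basic properties of the algorithms}\label{sec:alg}

Let $V$ be a separable Hilbert space, $f:V\to V$ the model, and $H$ a bounded linear operator from $V$ to a separable Hilbert data space. The true states and the data are
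\[
x_k=f(x_{k-1}),\qquad d_k=Hx_k+\eps\xi_k,\qquad k\ge1,
\]
and the filters use the data error covariance $\eps^2I$. For $P\ge0$, put
\begin{gather*}
\mathcal K(P)=PH^*(HPH^*+I)^{-1},\qquad \mathcal A(P)=P-\mathcal K(P)HP,\\
\mathcal S(P)=I-PH^*\chi(HPH^*)H,\qquad \chi(t)=\big(1+t+\sqrt{1+t}\big)^{-1}.
\end{gather*}
Since $1-t\chi(t)=(1+t)^{-1/2}$, we have
\[
\mathcal S(P)^2=I-\mathcal K(P)H=(I+PH^*H)^{-1},\qquad \mathcal S(P)P\mathcal S(P)^*=\mathcal A(P).
\]
All three maps are Lipschitz in the operator norm on bounded sets. For $\mathcal K$ and $\mathcal A$ this is shown in \cite[Section 4]{KM}. For $\mathcal S$ it holds because the square root and the inverse are Lipschitz on operators $\ge I$.

\begin{algorithm}[Unbiased square root filter]
Start from members $X_{0,1},\dots,X_{0,N}$ with mean $\Xb_0$ and covariance $Q_0$. At time $k\ge1$, form the forecasts $X^\ff_{k,i}=f(X_{k-1,i})$, with mean $\Xb_k^\ff$ and covariance $Q_k^\ff=\eps^2P_k$. Using the available data and possibly independent randomness, choose members $X_{k,i}$ whose mean and covariance are
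\[
\Xb_k=\Xb^\ff_k+\mathcal K(P_k)(d_k-H\Xb_k^\ff),\qquad Q_k=\eps^2\mathcal A(P_k).
\]
\end{algorithm}

The \emph{symmetric filter} is the choice
\begin{equation}\label{eq:sym}
X_{k,i}=\Xb_k+\mathcal S(P_k)(X_{k,i}^\ff-\Xb_k^\ff).
\end{equation}
Equivalently, the row of forecast deviations is multiplied on the right by $(I+Y^*Y)^{-1/2}$, where $Y$ has the columns $H(X^\ff_{k,i}-\Xb^\ff_k)/\nu$. This is the ETKF in the form of \cite{Hunt}. The \emph{randomly rotated filter} \cite{SO} multiplies the deviations further by an independent matrix, uniformly distributed over the orthogonal matrices that fix $(1,\dots,1)$.

\subsection{Scalar case}\label{sec:scalar}
Here $V=\R$, $H=1$, $f\in\mathcal E_D$, and $N\ge10$. The state $x_0$ and the initial members have one fixed nondegenerate Gaussian distribution, the $\xi_k$ are standard Gaussian, and all these variables are independent. As $Q_0$ is a multiple of a $\chi^2_{N-1}$ variable,
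\begin{equation}\label{eq:Q0}
\|Q_0^{-1}\|_4\le C .
\end{equation}
The density of $x_0$ modulo $1$ lies between $c\rho$ and $C\rho$. Because $\mathcal L$ preserves order, so does the density of every $x_k$ modulo $1$. The optimal estimate is $\hat x_k=E(x_k\mid d_1,\dots,d_k)$.

Let $z_{k,i}$ be the standardized members at time $k$, and put
\[
\sigma_k=Q_k^{1/2},\quad q_k=\frac{Q_k}{\eps^2},\quad J_k=\frac1{q_k},\quad e_k=\frac{\Xb_k-x_k}\eps,\quad e_k^\ff=\frac{\Xb^\ff_k-x_k}\eps,\quad v_k=J_ke_k .
\]
By (\ref{eq:s}), the growth factor $\alpha_k=(Q^\ff_{k+1}/Q_k)^{1/2}$ satisfies
\begin{equation}\label{eq:alpha}
\alpha_k^2=\sum_{i,j}w_{ij}f[X_{k,i},X_{k,j}]^2,\qquad w_{ij}=\frac{(X_{k,i}-X_{k,j})^2}{2N^2Q_k},\qquad\sum_{i,j}w_{ij}=1 .
\end{equation}
In particular, $a\le\alpha_k\le b$. For $k\geq 1$ the gain equals $q_k\le1$, and the algorithm reads
\begin{equation}\label{eq:info}
J_{k+1}=1+\alpha_k^{-2}J_k,\qquad v_{k+1}=\xi_{k+1}+\alpha_k^{-2}J_ke^\ff_{k+1},\qquad k\ge0.
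\end{equation}

We compare it with the Kalman filter linearized at the true trajectory, whose variance is the Cram\'er--Rao bound \cite{Taylor}. With $\lambda_k=f'(x_k)$ and $J_0^\circ=v_0^\circ=0$, this filter is
\begin{equation}\label{eq:lin}
J^\circ_{k+1}=1+\lambda_k^{-2}J^\circ_k,\qquad v^\circ_{k+1}=\xi_{k+1}+\lambda_k^{-1}v_k^\circ .
\end{equation}
Thus $J_k^\circ=\mathcal J_k(x_k)$ and $v_k^\circ=\sum_{j<k}g_j'(x_k)\xi_{k-j}$. For $k\ge1$, put
\[
q_k^\circ=1/J_k^\circ,\qquad e_k^\circ=q_k^\circ v_k^\circ,\qquad \varphi_k=h(x_k)(q_k^\circ)^{1/2}=\psi_k(x_0).
\]
Given $x_0$, the variable $e^\circ_k$ is centered Gaussian with variance $q_k^\circ\in[1-a^{-2},1]$. If $\beta>0$, then (\ref{eq:psi}) with a fixed large $n$, and (\ref{eq:ld}) for $\psi_n$, give
\begin{equation}\label{eq:ldphi}
\Pr\Big(\frac1L\sum_{j=0}^{L-1}\varphi_{k+j}<\frac\beta2\Big)\le Ce^{-cL},\qquad k,L\ge1 .
\end{equation}

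\subsection{Hilbert space case}\label{sec:hilbert}
This subsection is needed only for Section~\ref{sec:clusterH} and Theorem~\ref{thm:hilbert}. Let $(x_k)_{k\in\mathbb Z}$ be a random orbit of $f$, and let $M_k=Df(x_k)$.

\begin{assumption}\label{as:hyp}
The following hold with nonrandom constants. The model is $C^3$, with bounded first three derivatives, on the unit balls about the points $x_k$. There are splittings $V=\R\tau_k\oplus V_k$ with $|\tau_k|=1$ and uniformly bounded projections, such that $M_k\tau_k=\lambda_k\tau_{k+1}$ with $\lambda_k>0$, and $M_kV_k\subset V_{k+1}$. For some $0<\mu<1$, all $k$, and all $j\ge1$,
\[
\lambda_k\cdots\lambda_{k+j-1}\ge c\mu^{-j},\qquad |M_{k+j-1}\cdots M_kv|\le C\mu^j|v|\quad(v\in V_k),\qquad |H\tau_k|\ge c .
\]
\end{assumption}

The linearized Kalman filter has a covariance supported on the unstable direction; compare \cite{Bocquet}. Explicitly, let
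\[
J_k^\circ=\sum_{j\ge0}\frac{|H\tau_{k-j}|^2}{(\lambda_{k-j}\cdots\lambda_{k-1})^2},\qquad p_k=(J_k^\circ)^{-1/2}\tau_k .
\]
Then $c\le J^\circ_k\le C$ and $M_{k-1}p_{k-1}=\Lambda_kp_k$, where $\Lambda_k^{-2}+|Hp_k|^2=1$ and $1+c\le\Lambda_k\le C$. The operators $P_k^\circ=\Lambda_k^2\,p_k\otimes p_k$ satisfy
\begin{equation}\label{eq:ric}
\mathcal A(P_k^\circ)=p_k\otimes p_k,\qquad P^\circ_{k+1}=M_k\mathcal A(P_k^\circ)M_k^* .
\end{equation}

Put $S_k=\mathcal S(P^\circ_k)$. Then $S_kp_k=p_k/\Lambda_k$, and the range of $S_k-I$ is $\R p_k$. Consequently,
\[
S_{k+1}M_k(up_k+v)=(u+\ell_k(v))p_{k+1}+M_kv,\qquad u\in\R,\ v\in V_k,
\]
with uniformly bounded functionals $\ell_k$. The functionals
\[
\pi_k(up_k+v)=u+\sum_{j\ge0}\ell_{k+j}(M_{k+j-1}\cdots M_kv)
\]
are uniformly bounded, with $\pi_kp_k=1$ and $\pi_{k+1}S_{k+1}M_k=\pi_k$. Define
\[
\omega_k=D^2f(x_k)(p_k,p_k),\qquad \varphi_k=\tfrac12\pi_{k+1}S_{k+1}\omega_k .
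\]
For $V=\R$, this is again $\varphi_k=h(x_k)(J^\circ_k)^{-1/2}$.

\begin{assumption}\label{as:erg}
The sequence $(\varphi_k,|\omega_k|)$ is stationary and ergodic, and $\beta:=E\varphi_0\ne0$. The data errors satisfy $|\xi_k|\le C$ and are otherwise arbitrary. The $N\ge3$ initial members are distinct, $|\Xb_0-x_0|\le C\eps$, and $Q_0=\eps^2p_0\otimes p_0$.
\end{assumption}

Stationarity and ergodicity hold when the orbit is drawn from an ergodic invariant measure and the splitting is a measurable function of the orbit. The ensemble starts with the exact Kalman covariance, so for a linear model we would have $P_k=P_k^\circ$ at all times and for all $N$. Replacing every $\tau_k$ by $-\tau_k$ changes the sign of $\beta$.

\section{Comparison with the linearized Kalman filter}\label{sec:compare}

This section concerns the scalar case. We first show that the linearized filter is an accurate substitute for the optimal one.

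\begin{lemma}\label{lem:bayes}
For all $k\ge1$, $\|\hat x_k-x_k-\eps e_k^\circ\|_2\le C\eps^2$.
\end{lemma}

\begin{proof}
Let $\varrho_k=(\varrho_0\circ g_k)g_k'$ be the density of $x_k$ on $\R$, and put
\[
Y=\frac{(\varrho_k/\mathcal J_k)'}{\varrho_k}(x_k).
\]
The bounds on $g_k$ and $\mathcal J_k$ give $\|Y\|_2\le C$. The joint density $\varrho(x,d)$ of $x_k$ and $d=(d_1,\dots,d_k)$ is proportional to $\varrho_k(x)\exp(-\sum_{j<k}(d_{k-j}-g_j(x))^2/2\eps^2)$. Its logarithmic derivative in $x$, evaluated at $x_k$, is $(\varrho_k'/\varrho_k)(x_k)+v_k^\circ/\eps$.

Let $\tilde x$ be a function of the data with $\tilde e=(\tilde x-x_k)/\eps\in L^2$. The function $(\tilde x(d)-x)\varrho(x,d)/\mathcal J_k(x)$ vanishes as $x\to\pm\infty$, and its $x$-derivative is integrable in $(x,d)$ by the Cauchy--Schwarz inequality. The integral of this derivative is zero, that is,
\[
E\big(\tilde e\,(e_k^\circ+\eps Y)\big)=Eq_k^\circ .
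\]
Thus $\|\tilde e-e_k^\circ-\eps Y\|_2^2-\|\tilde e\|_2^2$ does not depend on $\tilde x$. Since $\hat x_k$ minimizes $\|\tilde e\|_2$, it also minimizes $\|\tilde e-e_k^\circ-\eps Y\|_2$. It therefore suffices to find one estimator with $\|\tilde e-e_k^\circ\|_2\le C\eps$.

Let $r_j=g_j'/\mathcal J_k$, so that $\sum_{j<k}r_jg_j'=1$ and $|r_j|+|r_j'|\le Ca^{-j}$. Take
\[
\tilde x=d_k+\sum_{j<k}r_j(d_k)\big(d_{k-j}-g_j(d_k)\big).
\]
We have $d_{k-j}-g_j(d_k)=\eps\xi_{k-j}-\eps g_j'(d_k)\xi_k+O(\eps^2\xi_k^2)$. Hence
\[
\tilde e=\sum_{j<k}r_j(d_k)\xi_{k-j}+O(\eps\xi_k^2)=e_k^\circ+O\Big(\eps|\xi_k|\sum_{j<k}a^{-j}|\xi_{k-j}|\Big),
\]
and the remainder is $O(\eps)$ in $L^2$.
\end{proof}

The distance of an ensemble filter from the linearized filter is controlled by
\[
\kappa_k=\frac1N\sum_i|z_{k,i}|^3,\qquad 1\le\kappa_k\le\sqrt N .
\]

\begin{lemma}\label{lem:upper}
If $b<a^2$, then every unbiased square root filter satisfies
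\[
\|e_k-e_k^\circ\|_2\le C\min\Big\{1,\ \eps\max_{1\le j\le k}\|\kappa_j\|_4\Big\},\qquad k\ge1 .
\]
\end{lemma}

\begin{proof}
At the first step, $J_1-J_1^\circ=\eps^2/Q_1^\ff$ and $v_1-v_1^\circ=\eps(\Xb_1^\ff-x_1)/Q_1^\ff$. Here $Q^\ff_1\ge Q_0$ and $|\Xb_1^\ff-x_1|\le b(|\Xb_0-x_0|+\sigma_0)$. Since $\Xb_0-x_0$ is independent of $Q_0$, both differences are $O(\eps)$ in $L^4$ by (\ref{eq:Q0}).

For $k\ge1$, we have $J_k\ge1$ and $\Xb^\ff_{k+1}=f(\Xb_k)+O(Q_k)$, so
\[
J_k|e^\ff_{k+1}|\le b|v_k|+C\eps,\qquad |J_ke^\ff_{k+1}-\lambda_kv_k|\le C\eps(1+v_k^2).
\]
The first bound and (\ref{eq:info}) give $|v_{k+1}|\le ba^{-2}|v_k|+|\xi_{k+1}|+C\eps$, and therefore $\|v_k\|_4\le C$. Next, $\sum_{i,j}w_{ij}|z_{k,i}|=(2N)^{-1}\sum_i(z_{k,i}^2+1)|z_{k,i}|\le\kappa_k$, so (\ref{eq:alpha}) yields
\[
|\alpha_k^{-2}-\lambda_k^{-2}|\le C\min\{1,\eps|e_k|+\eps\kappa_k\}.
\]
Subtracting (\ref{eq:lin}) from (\ref{eq:info}), we obtain
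\begin{align*}
J_{k+1}-J_{k+1}^\circ&=\alpha_k^{-2}(J_k-J_k^\circ)+(\alpha_k^{-2}-\lambda_k^{-2})J_k^\circ,\\
v_{k+1}-v_{k+1}^\circ&=\lambda_k^{-1}(v_k-v_k^\circ)+(\alpha_k^{-2}-\lambda_k^{-2})\lambda_kv_k+O\big(\eps(1+v_k^2)\big).
\end{align*}
Both recursions contract by a factor of at most $1/a$. Hence $\|J_k-J_k^\circ\|_4$ and $\|v_k-v_k^\circ\|_2$ obey the bound in the statement. Finally, $|e_k-e_k^\circ|\le|v_k-v_k^\circ|+|v_k^\circ||J_k-J_k^\circ|$.
\end{proof}

\section{A Lyapunov function for the shape of the ensemble}\label{sec:shape}

Let $n\ge3$, and let $y\in\R^n$ satisfy $y_i<y_n$ for $i<n$. We describe $y$ by the distances $u_i=y_n-y_i$ from its largest entry. For any $u\in\R^n$, write $u'=(u_1,\dots,u_{n-1})$ and $\Gamma(u)=s(u)-\bar u/\sqrt{n-1}$. If $u_n=0$, a direct calculation gives
\[
s(u)^2-\frac{\bar u^2}{n-1}=\frac{n-1}n\,s(u')^2 .
\]
If in addition $u\ge0$, it follows that
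\begin{equation}\label{eq:Gamma}
0\le\Gamma(u)\le s(u'),\qquad\frac{n-1}n\,s(u')^2\le2s(u)\Gamma(u).
\end{equation}
The inequality $\Gamma\ge0$ is Samuelson's inequality $z_n\le\sqrt{n-1}$ \cite{Samuelson}. With the M\"obius maps $U_\theta(t)=t/(1+\theta t)$, define
\[
G(y)=\Gamma(u)=s(y)\Big(1-\frac{z_n}{\sqrt{n-1}}\Big),\qquad \Phi(y)=\int_0^\infty\Gamma(U_\theta(u))\,d\theta .
\]
Both are nonnegative, and they vanish exactly when $y_1=\dots=y_{n-1}$. Since $\theta U_\theta(t)=1-(1+\theta t)^{-1}$, (\ref{eq:Gamma}) gives
\begin{equation}\label{eq:tail}
\Gamma(U_\theta(u))\le\frac1\theta\Big(\frac1{n-1}\sum_{i<n}(1+\theta u_i)^{-2}\Big)^{1/2},
\end{equation}
so $\Phi(y)$ is finite. The identity $U_\theta(\gamma t)=\gamma U_{\gamma\theta}(t)$ shows that $\Phi$ is invariant under increasing affine maps of $y$.

\subsection{Pointwise bounds}
The constants in the next lemma depend neither on $n$ nor on the gaps between the entries.

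\begin{lemma}\label{lem:shape}
Let $y$ lie in an interval of length at most $\delta$, and let $g$ be a $C^3$ function on this interval with $g'\ge1/K$ and $|g''|,|g'''|\le K$. There are $\delta_0$ and $C$, depending only on $K$, such that for $\delta\le\delta_0$,
\begin{align}
|G(g(y))-g'(y_n)G(y)|&\le C\delta\,s(y),\label{eq:G}\\
\Big|\Phi(g(y))-\Phi(y)+\frac{g''(y_n)}{2g'(y_n)}\,G(y)\Big|&\le C\delta\,s(y).\label{eq:Phi}
\end{align}
\end{lemma}

\begin{proof}
All functions of $t$ below are considered on $[0,\max_iu_i]\subset[0,\delta]$. Since $\bar u/\sqrt{n-1}\le s(u)=s(y)$, every function $R$ with $R(0)=0$ satisfies
\begin{equation}\label{eq:pert}
|\Gamma(w+R(u))-\Gamma(w)|\le2\operatorname{Lip}(R)\,s(y),\qquad w\in\R^n .
\end{equation}
The choice $R(t)=g(y_n)-g(y_n-t)-g'(y_n)t$ proves (\ref{eq:G}).

Let $h_0=g''(y_n)/2g'(y_n)$. By Taylor's formula,
\[
\frac{g(y_n)-g(y_n-t)}{g'(y_n)}=t-t^2m(t),\qquad m(t)=\int_0^1(1-r)\frac{g''(y_n-rt)}{g'(y_n)}\,dr .
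\]
This expression equals $U_{\eta(t)}(t)$, where $\eta(t)=m(t)/(1-tm(t))$. For small $\delta$, we have $\eta(0)=h_0$ and $|\eta|,|\eta'|\le C$. The group law $U_\theta\circ U_\eta=U_{\theta+\eta}$ and affine invariance give
\[
\Phi(g(y))=\int_0^\infty\Gamma\big(U_{\theta+h_0}(u)+R_\theta(u)\big)\,d\theta,
\]
where
\[
R_\theta(t)=U_{\theta+\eta(t)}(t)-U_{\theta+h_0}(t)=-(\eta(t)-h_0)\,U_{\theta+\eta(t)}(t)\,U_{\theta+h_0}(t).
\]
For small $\delta$ and all $\theta\ge0$, each of the last two factors is at most $2t/(1+\theta t)$, and its derivative in $t$ is bounded by $C(1+\theta t)^{-2}$. Also $|\eta(t)-h_0|\le Ct$. Therefore
\[
|R_\theta'(t)|\le\frac{Ct^2}{(1+\theta t)^2}\le CU_\theta(\delta)^2 .
\]
Because $\int_0^\infty U_\theta(\delta)^2\,d\theta=\delta$, (\ref{eq:pert}) yields
\[
\Phi(g(y))=\int_{h_0}^\infty\Gamma(U_\theta(u))\,d\theta+O(\delta s(y))=\Phi(y)-\int_0^{h_0}\Gamma(U_\theta(u))\,d\theta+O(\delta s(y)).
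\]
For $|\theta|\le|h_0|$, the function $U_\theta(t)-t$ has Lipschitz constant $O(\delta)$. By (\ref{eq:pert}), the last integrand is $G(y)+O(\delta s(y))$, which proves (\ref{eq:Phi}).
\end{proof}

A small value of $G/s$ forces the skewness to be nearly maximal.

\begin{lemma}\label{lem:skew}
If $W=G(y)/s(y)$, then $\sk(y)\ge\sqrt n\,(1-5W-3/n)$.
\end{lemma}

\begin{proof}
We have $z_n=\sqrt{n-1}\,(1-W)$ with $0\le W\le1$, so $z_n^3/n\ge\sqrt n\,(1-3W-3/(2n))$. The other entries satisfy $\sum_{i<n}|z_i|^3\le\sqrt n\,(n-z_n^2)\le\sqrt n\,(1+2nW)$.
\end{proof}

\subsection{The value on a random sample}

\begin{lemma}\label{lem:initial}
Take $N\ge10$ independent draws from a distribution with bounded density and finite variance. Let $y$ be the ordered sample with its $t$ smallest and $t$ largest entries removed, where $0\le t\le N/4$. Then $E\Phi(y)\le C$, with $C$ depending only on the distribution.
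\end{lemma}

\begin{proof}
Here $n=N-2t\ge N/2$, so $s(y)$ is at most $\sqrt2$ times the standard deviation of the whole sample. Thus $E\Gamma(U_\theta(u))\le Es(y)\le C$ for all $\theta\ge0$.

Let $F$ be the distribution function and $j=N-t$, so that $y_n$ is the $j$-th order statistic. Given $y_n$, the $j-1$ smaller values form an independent sample with density at most $C/F(y_n)$. The variable $F(y_n)$ has a beta distribution, and $E(1/F(y_n))=N/(j-1)$. Hence $E\sum_{i<n}(1+\theta u_i)^{-2}\le CN/\theta$. By (\ref{eq:tail}) and Jensen's inequality, $E\Gamma(U_\theta(u))\le C\theta^{-3/2}$, which is integrable at infinity.
\end{proof}

\section{Clustering of the ensemble}\label{sec:cluster}

In this section the filter is the symmetric one, and we arrange by reflection that $\beta>0$.

\subsection{Scalar case}
Both $f$ and the update (\ref{eq:sym}) are increasing, so we may label the members so that $X_{k,1}<\dots<X_{k,N}$ for all $k$. By (\ref{eq:Q0}), the event $\Omega_0=\{Q_0\ge\eps^2\}$ has probability at least $1-C\eps^2$, which exceeds $1/2$ for small $\eps$. It is independent of the truth and of the data errors. On $\Omega_0$, (\ref{eq:info}) gives $1-a^{-2}\le q_k\le1$ for all $k\ge1$.

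Fix $T\ge1/\eps$. For a random sequence $Z_k$, put
\[
\av Z=\frac1T\sum_{k=1}^TE(Z_k\mid\Omega_0),\qquad\text{and let}\qquad \Delta=\av{(e-e^\circ)^2}^{1/2}+\eps .
\]
All pointwise statements in this subsection are made on $\Omega_0$. Our goal is a lower bound on $\Delta$. We begin by showing that $\Delta$ controls the bounded sequence
\[
\zeta_k=|\alpha_k-\lambda_k|+|q_k-q_k^\circ|+\min\{1,\eps|e_k|\}.
\]

\begin{lemma}\label{lem:zeta}
$\av\zeta\le C\Delta$.
\end{lemma}

\begin{proof}
The difference $e_k-e_k^\circ$ is an affine function of $\xi_k$ with slope $q_k-q_k^\circ$, and its coefficients are independent of $\xi_k$. Hence $\av{(q-q^\circ)^2}\le\Delta^2$. By (\ref{eq:info}) and (\ref{eq:lin}), $\alpha_k^{-2}=(J_{k+1}-1)q_k$ and $\lambda_k^{-2}=(J^\circ_{k+1}-1)q^\circ_k$. Therefore
\[
|\alpha_k-\lambda_k|\le C\big(|q_k-q_k^\circ|+|q_{k+1}-q_{k+1}^\circ|\big),
\]
and $\av{|\alpha-\lambda|}\le C(\Delta+1/T)\le C\Delta$. Finally, $\eps\av{|e|}\le\eps(1+\Delta)\le2\Delta$.
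\end{proof}

A large ensemble need not lie in a short interval, so we apply Lemma~\ref{lem:shape} to its central part. For $\delta\ge2\eps$, let
\[
t=\lfloor\nu^2/\delta^2\rfloor,\qquad n=N-2t\ge N/2,\qquad y_k=(X_{k,t+1},\dots,X_{k,N-t}),\qquad W_k=\frac{G(y_k)}{\sigma_k}.
\]
For $k\ge1$, every entry of $y_k$ is within $\delta$ of $\Xb_k$. Otherwise $t+1$ members would be farther away, giving $NQ_k>(t+1)\delta^2>N\eps^2$. If $\delta>\nu$, then $y_k$ is the whole ensemble. The next lemma says that an accurate filter must be clustered.

\begin{lemma}\label{lem:cluster}
There is $\delta_1>0$ such that, for $2\eps\le\delta\le\delta_1$,
\[
\av W\le C\Big(\delta^{1/2}\min\Big\{1,\frac\delta\nu\Big\}+\delta^2+\frac\Delta{\delta^{1/2}}+\frac1{\eps T}\Big).
\]
\end{lemma}

\begin{proof}
Let $R_k=s(y_k)/\sigma_k$ and $\eta_k=\delta R_k+\zeta_k$. We have $0\le W_k\le R_k\le\sqrt2$ and
\[
R_k-W_k\le\frac{2\delta}{\sigma_k\sqrt{n-1}}\le\frac{C\delta}\nu .
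\]
With Lemma~\ref{lem:zeta}, this gives
\begin{equation}\label{eq:eta}
\av\eta\le\delta\av W+C\delta\min\{1,\delta/\nu\}+C\Delta .
\end{equation}

The vector $y_{k+1}$ is the image of $f(y_k)$ under an affine map with slope $\sigma_{k+1}/(\alpha_k\sigma_k)$. The largest entry of $y_k$ is within $\delta+\eps|e_k|$ of $x_k$. The values of $f'$ and $h$ at this entry therefore differ from $\alpha_k$ and $h(x_k)$, respectively, by $O(\delta+\zeta_k)$. Moreover, $\sigma_k/\eps=(q_k^\circ)^{1/2}+O(\zeta_k)$. Lemma~\ref{lem:shape} now gives
\begin{equation}\label{eq:steps}
|W_{k+1}-W_k|\le C\eta_k,\qquad |\Phi(y_k)-\Phi(y_{k+1})-\eps\varphi_kW_k|\le C\eps\eta_k .
\end{equation}
Since $\Phi\ge0$, summing the second bound yields $\sum_{k=1}^T\varphi_kW_k\le\Phi(y_1)/\eps+C\sum_{k=1}^T\eta_k$.

Let $\bar\varphi_k=L^{-1}\sum_{j=0}^{L-1}\varphi_{k+j}$. In each product $\varphi_{k+j}W_k$, replace $W_k$ by $W_{k+j}$, using the first bound in (\ref{eq:steps}), and then shift the summation index. As $\varphi_k$, $W_k$, and $\eta_k$ are bounded,
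\begin{equation}\label{eq:block}
\sum_{k=1}^T\bar\varphi_kW_k\le\frac{\Phi(y_1)}\eps+CL\sum_{k=1}^T\eta_k+CL^2 .
\end{equation}
On the left, $\bar\varphi_kW_k\ge\frac\beta2W_k-C\mathbf 1_{\{\bar\varphi_k<\beta/2\}}$. On the right, Lemma~\ref{lem:initial} applies to $\Phi(y_1)=\Phi(f(y_0))$. Taking expectations and using (\ref{eq:ldphi}), we get
\[
\av W\le C\Big(L\av\eta+e^{-cL}+\frac{L^2}T+\frac1{\eps T}\Big).
\]
Choose $L=\lceil\delta^{-1/2}\rceil$, so that $e^{-cL}\le C\delta^2$ and $L^2\le C/\eps$, and insert (\ref{eq:eta}). For small $\delta_1$, the term $CL\delta\av W$ is absorbed by the left side.
\end{proof}

Conversely, a clustered filter cannot be accurate.

\begin{lemma}\label{lem:lower}
Let $f$ be nondegenerate. There are $\eps_0,N_0,C_0$ such that $\Delta\ge c\min\{1,\nu\}$ whenever $\eps\le\eps_0$, $N\ge N_0$, and $T\ge C_0/\eps$.
\end{lemma}

\begin{proof}
Let $\nu_1\le\min\{1,\delta_1\}$ be a small constant, to be fixed in the first case.

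\emph{The case $\nu<\nu_1$.} Take $\delta=\nu_1$, so that $y_k$ is the whole ensemble. Since $\sigma_k|z_{k,i}|\le\nu$,
\[
\frac{f(X_{k,i})-f(\Xb_k)}{\sigma_k}=f'(\Xb_k)z_{k,i}+\tfrac12f''(\Xb_k)\sigma_kz_{k,i}^2+O(\nu^2|z_{k,i}|),
\]
and the quadratic term is $O(\nu|z_{k,i}|)$. Taking the ensemble variance and replacing $\Xb_k$ by $x_k$ gives
\[
\alpha_k^2=\lambda_k^2+\lambda_kf''(x_k)\sigma_k\sk(y_k)+O(\nu^2+\zeta_k).
\]
Hence $\eps|f''(x_k)\sk(y_k)|\le C(\nu^2+\zeta_k)$. The model is not affine and the density of $x_k$ modulo $1$ is bounded below, so $E|f''(x_k)|\ge c$. Lemmas~\ref{lem:skew}, \ref{lem:zeta}, and \ref{lem:cluster} imply
\[
c\nu\le C\nu\Big(\av W+\frac1N+\nu\Big)+C\Delta\le C\nu\Big(\nu_1^{1/2}+\frac1{C_0}+\frac1{N_0}\Big)+C\Delta .
\]
These constants do not depend on $\nu_1$. Fixing $\nu_1$ small and taking $C_0,N_0$ large, we obtain $\Delta\ge c\nu$.

\emph{The case $\nu\ge\nu_1$.} From now on constants may depend on $\nu_1$. Let $2\eps\le\delta\le\nu_1$, so that $t\ge1$. Call the $n-1$ smallest entries of $y_k$ the core. By (\ref{eq:s}) and (\ref{eq:Gamma}), the total weight $w_{ij}$ of the pairs within the core is at most
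\[
\frac{2s(y_k)G(y_k)}{Q_k}\le3W_k .
\]
There are at most $2N(2t+1)\le6N^2\eps^2/\delta^2$ other ordered pairs. Those among them at a distance of at most $c_1\delta$ have total weight at most $3c_1^2/q_k\le1/4$, for a suitable constant $c_1$. Thus, when $W_k\le1/12$, at least half of the weight is on pairs farther apart than $c_1\delta$.

By nondegeneracy, the set $\mathcal Z=\{f'=a\}$ is finite modulo $1$, and
\[
c\operatorname{dist}(x,\mathcal Z)^2\le f'(x)-a\le C\operatorname{dist}(x,\mathcal Z)^2 .
\]
The lower bound gives $f[x,y]\ge a+c\min\{1,|x-y|^2\}$. By (\ref{eq:alpha}), $W_k\le1/12$ therefore implies $\alpha_k\ge a+2c_2\delta^2$ for some $c_2>0$. The upper bound shows that the event $\lambda_k\le a+c_2\delta^2$ has probability at least $c\delta$. On this event, either $W_k>1/12$ or $\zeta_k\ge c_2\delta^2$. By Markov's inequality and Lemmas~\ref{lem:zeta} and \ref{lem:cluster},
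\[
c\delta\le12\av W+\frac{\av\zeta}{c_2\delta^2}\le C\Big(\delta^{3/2}+\frac1{C_0}+\frac\Delta{\delta^2}\Big).
\]
Fix $\delta$ so small that $C\delta^{3/2}\le c\delta/4$. Then increase $C_0$ so that $C/C_0\le c\delta/4$, and take $\eps_0\le\delta/2$. It follows that $\Delta$ is at least a positive constant.
\end{proof}

\subsection{Hilbert space case}\label{sec:clusterH}
Let Assumptions~\ref{as:hyp} and \ref{as:erg} hold, and let $\nu$ be smaller than a suitable constant.

\begin{lemma}\label{lem:apriori}
For all $k\ge1$,
\[
|P_k-P_k^\circ|_1\le C\nu,\qquad|\Xb_k-x_k|\le C\eps,\qquad\max_i|X_{k,i}-x_k|\le C\nu .
\]
\end{lemma}

\begin{proof}
The operator $S_{j}^2M_{j-1}$ is triangular with respect to the splittings, with diagonal blocks $1/\Lambda_j$ and $M_{j-1}|_{V_{j-1}}$. Products of consecutive such operators thus decay exponentially, uniformly in the starting index. Let $B_j=I-\mathcal K(P_j)H$. By considering products of a fixed large length, we find $\eta_0\in(0,1]$ such that products of the $B_jM_{j-1}$ also decay exponentially, with fixed constants, as long as $|P_j-P_j^\circ|\le\eta_0$.

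Suppose that $|P_j-P_j^\circ|_1\le\eta_0$ for $1\le j\le k$; for $k=0$ there is nothing to assume. Then $\Tr Q_j\le C\eps^2$ for $0\le j\le k$, and
\[
\Xb_j-x_j=B_jM_{j-1}(\Xb_{j-1}-x_{j-1})+O\big(|\Xb_{j-1}-x_{j-1}|^2+\eps\big).
\]
For small $\eps$, induction on $j$ gives $|\Xb_j-x_j|\le C\eps$ for $j\le k$. Since $|X_{j,i}-\Xb_j|^2\le N\Tr Q_j$, the members stay in the ball of radius $C\nu$ about $x_j$. On this ball $f-M_j$ has Lipschitz constant $O(\nu)$, so $P_{j+1}=\eps^{-2}M_jQ_jM_j^*+O(\nu)$ in the trace norm. In particular, $|P_1-P^\circ_1|_1\le C\nu$.

The formulas $\mathcal A(P)=(I+PH^*H)^{-1}P=P(I+H^*HP)^{-1}$ give
\[
\mathcal A(P_j)-\mathcal A(P_j^\circ)=B_j(P_j-P_j^\circ)(S_j^2)^* .
\]
By (\ref{eq:ric}), for $1\le j\le k$,
\[
P_{j+1}-P_{j+1}^\circ=M_jB_j(P_j-P_j^\circ)(M_jS_j^2)^*+O(\nu)
\]
in the trace norm. Summing the geometric series yields $|P_{k+1}-P^\circ_{k+1}|_1\le C\nu\le\eta_0$, with $C$ independent of $k$. This closes the induction on $k$.
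\end{proof}

Let $y_k\in\R^N$ have the entries $\pi_k(X_{k,i}-x_k)$, and let $z_{k,i}$ now denote its standardized entries. The initial members lie on a line parallel to $p_0$, and we label them so that $y_0$ is increasing. The next lemma reduces the evolution of the shape to one dimension.

\begin{lemma}\label{lem:curve}
For every $k\ge0$, we have $y_{k+1}=g(y_k)$, where $g$ is a $C^3$ function, depending on $k$, on the interval spanned by $y_k$, and
\[
g'=1+O(\nu),\qquad g''=2\varphi_k+O(\nu),\qquad g'''=O(1).
\]
Moreover, $s(y_k)=\eps(1+O(\nu))$ and
\begin{equation}\label{eq:line}
X_{k,i}-\Xb_k=\eps z_{k,i}p_k+O\big(\eps\nu(1+|z_{k,i}|)\big).
\end{equation}
\end{lemma}

\begin{proof}
At time $k$, give a point $x$ the coordinates $(u,v)$, where $u=\pi_k(x-x_k)$ and $v$ is the component of $x-x_k$ in $V_k$. Equip $V_k$ with the equivalent norm $\sup_{j\ge0}\mu^{-j}|M_{k+j-1}\cdots M_kv|$, in which $M_k$ contracts by $\mu$. The changes of coordinates and their inverses have uniformly bounded linear parts.

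One cycle applies the map $\Psi(x)=\Xb_{k+1}+\mathcal S(P_{k+1})(f(x)-\Xb^\ff_{k+1})$ to every member. By Lemma~\ref{lem:apriori}, within a distance $C\nu$ of $x_k$,
\[
D\Psi=S_{k+1}M_k+O(\nu),\qquad D^2\Psi=S_{k+1}D^2f(x_k)+O(\nu),\qquad D^3\Psi=O(1).
\]
In our coordinates, $S_{k+1}M_k$ is the map $(u,v)\mapsto(u,M_kv)$.

We claim that the members lie on the graph $v=\gamma_k(u)$ of a $C^3$ function over the interval spanned by $y_k$, with
\[
|\gamma_k'|\le C_1\nu\le1,\qquad|\gamma_k''|\le C_2,\qquad|\gamma_k'''|\le C_3 .
\]
The function $\gamma_0$ is constant. If the claim holds at time $k$, the graph lies within $C\nu$ of $x_k$, with $C$ independent of $C_1,C_2,C_3$. Write $\Psi(u,\gamma_k(u))=(g(u),\tilde\gamma(u))$. The chain rule gives
\begin{align*}
(g,\tilde\gamma)'&=(1,M_k\gamma_k')+O(\nu),\\
(g,\tilde\gamma)''&=(0,M_k\gamma_k'')+D^2\Psi\big((1,\gamma_k'),(1,\gamma_k')\big)+O(\nu C_2),\\
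(g,\tilde\gamma)'''&=(0,M_k\gamma_k''')+O(1+C_2+\nu C_3).
\end{align*}
So $g$ is increasing, and $\gamma_{k+1}=\tilde\gamma\circ g^{-1}$ is defined. Differentiating $\gamma_{k+1}\circ g=\tilde\gamma$ three times, we obtain successively
\begin{gather*}
|\gamma_{k+1}'|\le(\mu+C\nu)C_1\nu+C\nu,\qquad|\gamma_{k+1}''|\le(\mu+C\nu)C_2+C,\\
|\gamma_{k+1}'''|\le(\mu+C\nu)C_3+C(1+C_2)^2 .
\end{gather*}
Since $\mu<1$, choosing $C_1,C_2,C_3$ in this order, and then $\nu$ small, proves the claim.

The vector $p_k$ has the coordinates $(1,0)$, so the bounds on $g$ follow from the formulas above. Next, $s(y_k)^2=\pi_kQ_k\pi_k^*=\eps^2(1+O(\nu))$ by Lemma~\ref{lem:apriori} and (\ref{eq:ric}). Together with $|\gamma_k'|\le C_1\nu$, this gives (\ref{eq:line}).
\end{proof}

\section{Genericity of nondegenerate models}\label{sec:generic}

We first compute $\beta$ in an example, and then use analyticity.

\begin{lemma}\label{lem:example}
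Let $u(x)=\sin2\pi x-\cos2\pi Dx$, and define $f_\eta$ by $f_\eta(0)=0$ and $f_\eta'=D(1+\eta u)$. As $\eta\to0$,
\[
\beta(f_\eta)=\tfrac\pi2(1-D^{-2})^{3/2}\eta^2+o(\eta^2).
\]
\end{lemma}

\begin{proof}
Subscripts $\eta$ refer to $f_\eta$, and integrals are over $[0,1]$. From the definition of the transfer operator, $\mathcal L_\eta1=1+\eta\cos2\pi x+O(\eta^2)$ in $C^1$, and $\mathcal L_0\cos2\pi x=0$. In the series $\rho_\eta-1=\sum_{j\ge0}\mathcal L_\eta^j(\mathcal L_\eta1-1)$, the $j$-th term is $O(|\eta|e^{-cj})$ by (\ref{eq:mix}). Dominated convergence gives $\rho_\eta=1+\eta\cos2\pi x+o(\eta)$ uniformly. Since $\int h_\eta=0$ and $h_\eta=\eta u'/2+O(\eta^2)$,
\[
\int h_\eta\rho_\eta=\frac{\eta^2}2\int u'(x)\cos2\pi x\,dx+o(\eta^2)=\frac\pi2\eta^2+o(\eta^2).
\]
Expand $\mathcal J_n\circ f_\eta^n=\sum_{j<n}D^{-2j}\prod_{i=1}^j(1+\eta\,u\circ f_\eta^{n-i})^{-2}$ to first order in $\eta$. The remainder is $O(\eta^2)$ uniformly in $n$. Using the invariance of $\rho_\eta$ and letting $n\to\infty$, we find
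\[
\frac{\beta(f_\eta)}{(1-D^{-2})^{1/2}}=\int h_\eta\rho_\eta+\eta\sum_{i\ge1}D^{-2i}\int(h_\eta\circ f_\eta^i)\,u\,\rho_\eta+O(\eta^3).
\]
The integral $\int u'(D^ix)u(x)\,dx$ equals $-\pi$ for $i=1$ and vanishes for $i\ge2$. The second term on the right is therefore $-\frac\pi2D^{-2}\eta^2+o(\eta^2)$.
\end{proof}

\begin{theorem}\label{thm:generic}
The nondegenerate models form an open and dense subset of $\mathcal E_D$.
\end{theorem}

\begin{proof}
The condition on $f'''$ is open by compactness. It is dense because, if $f'(x_*)=a$, subtracting a small positive multiple of $\cos2\pi(x-x_*)$ from $f'$ makes $x_*$ the only minimum point modulo $1$, with $f'''(x_*)>0$. By (\ref{eq:betarate}), $\beta$ is continuous. It remains to show that $\{\beta\ne0\}$ is dense.

Consider the models for which $f(x)-Dx$ is a trigonometric polynomial. They are dense, and Lemma~\ref{lem:example} provides one of them, $F_1$, with $\beta(F_1)\ne0$. Let $F_0$ be any other, and let $F_t=(1-t)F_0+tF_1$. It suffices to prove that $\beta(F_t)$ is analytic on $[0,1]$, since its zeros are then isolated.

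Choose $a_0>1$ smaller than all values of $F_0'$ and $F_1'$. Take a thin strip $|\operatorname{Im}x|\le r$, and then a small complex neighborhood $\mathcal O$ of $[0,1]$. For $t\in\mathcal O$, we have $\operatorname{Re}F_t'\ge a_0$ on the strip and $|\operatorname{Im}F_t|<(a_0-1)r$ on the real line. Thus $F_t$ is injective on the strip, and its image covers the strip. The maps $g_j=F_t^{-j}$ are holomorphic in $(t,x)$, with $|g_j'|\le a_0^{-j}$. We can also make $|\arg F_t'|$ as small as we wish. Then any fixed number of initial terms of $\mathcal J_n$ have positive real part, while the tail is small, so $\operatorname{Re}\mathcal J_n\ge1/2$ for all $n$. Hence
\[
\beta_n(t)=\int_0^{D^n}h\,\mathcal J_n^{-1/2}g_n'\,dx,
\]
formed with $F_t$, is holomorphic in $\mathcal O$ and bounded there by $CD^n$.

For $t\in[0,1]$, a change of variables gives $\beta_n(t)=\int_0^1\psi_n$, so $|\beta_{n+1}-\beta_n|\le Ce^{-cn}$ on $[0,1]$ by (\ref{eq:betarate}). Let $m(t)$ be the harmonic measure of $[0,1]$ in $\mathcal O\setminus[0,1]$. The two-constants theorem \cite[Section 4.3]{Ransford} gives
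\[
|\beta_{n+1}(t)-\beta_n(t)|\le Ce^{-cn\,m(t)}D^{n(1-m(t))}.
\]
Since $m(t)\to1$ as $t$ approaches $[0,1]$, the functions $\beta_n$ converge uniformly on a complex neighborhood of $[0,1]$, and their limit is analytic.
\end{proof}

\section{Loss of accuracy of the square root filter}\label{sec:main}

We can now combine the estimates. Recall that $a$ and $b$ are the smallest and the largest slope of the model, and that $\hat x_k$ is the exact posterior mean.

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:scalar}, there are positive constants $c,C,\eps_0,N_0$, depending only on the model and on the initial distribution, such that the following hold for $\eps\le\eps_0$.

{\rm(i)} If $f$ belongs to the open and dense set of nondegenerate models, then the symmetric filter satisfies
\[
\frac1T\sum_{k=1}^T\|\Xb_k-\hat x_k\|_2^2\ge c\,\eps^2\min\{1,\eps^2N\}\qquad\text{for all }N\ge N_0,\ T\ge C/\eps .
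\]

{\rm(ii)} If $b<a^2$, then every unbiased square root filter satisfies
\[
\|\Xb_k-\hat x_k\|_2^2\le C\eps^2\min\{1,\eps^2N\}\qquad\text{for all }N\ge10,\ k\ge1 .
\]
For the randomly rotated filter, the right side can be replaced by $C\eps^4$.

{\rm(iii)} If $\beta(f)\ne0$ and $b<a^2$, then the symmetric filter satisfies
\[
\frac1T\sum_{k=1}^TE\Big(1-\frac{\max_i|z_{k,i}|}{\sqrt{N-1}}\Big)\le C\Big((\eps^2N)^{1/4}+\frac1{\eps T}\Big)\qquad\text{for all }N\ge10,\ T\ge1 .
\]
The expression under the expectation is nonnegative, and it vanishes exactly when $N-1$ members coincide.
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:bayes} and $\Pr(\Omega_0)\ge1/2$,
\[
\frac1\eps\Big(\frac1T\sum_{k=1}^T\|\Xb_k-\hat x_k\|_2^2\Big)^{1/2}\ge\frac{\Delta-\eps}{\sqrt2}-C\eps .
\]
Lemma~\ref{lem:lower} gives $\Delta\ge c\min\{1,\nu\}$. Since $\eps\le\max\{\eps_0,N_0^{-1/2}\}\min\{1,\nu\}$, the terms of order $\eps$ are absorbed after decreasing $\eps_0$ and increasing $N_0$.

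(ii) The first bound follows from Lemmas~\ref{lem:bayes} and \ref{lem:upper} and $\kappa_k\le\sqrt N$. After a random rotation, the standardized ensemble is uniformly distributed on the sphere of radius $\sqrt N$ in the hyperplane $\sum_iz_i=0$. Each entry is then distributed as $\sqrt{N-1}$ times a coordinate of a uniform unit vector in $\R^{N-1}$, and its even moments are bounded by the standard Gaussian ones. Hence $\|\kappa_k\|_4\le\|z_{k,1}\|_{12}^3\le C$, and the same lemmas give the second bound.

(iii) We may assume that $2\nu\le\delta_1$ and $T\ge1/\eps$, since otherwise the bound is trivial. Lemma~\ref{lem:upper} gives $\Delta\le C\nu$. Apply Lemma~\ref{lem:cluster} with $\delta=2\nu$, for which $W_k=1-z_{k,N}/\sqrt{N-1}$. The complement of $\Omega_0$ contributes at most $C\eps^2$.
\end{proof}

\begin{corollary}
Let $f$ be nondegenerate, $\eps\le\eps_0$, $N\ge N_0$, and $T\ge C/\eps$. Then the symmetric filter satisfies (\ref{eq:intro}). If also $b<a^2$, then
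\[
c\min\{1,\eps^2N\}\le\frac{\sum_{k=1}^T\|\Xb_k-x_k\|_2^2}{\sum_{k=1}^T\|\hat x_k-x_k\|_2^2}-1\le C\min\{1,\eps^2N\},
\]
and the time-averaged mean square error with any $N\ge\eps^{-2}$ is at least $1+c$ times that with $N=10$.
\end{corollary}

\begin{proof}
The ensemble mean is a function of the data and of independent randomness, so
\[
\|\Xb_k-x_k\|_2^2=\|\hat x_k-x_k\|_2^2+\|\Xb_k-\hat x_k\|_2^2 .
\]
By Lemma~\ref{lem:bayes}, $c\eps^2\le\|\hat x_k-x_k\|_2^2\le C\eps^2$ for small $\eps$. Now apply Theorem~\ref{thm:main}, decreasing $\eps_0$ if necessary.
\end{proof}

\begin{remark}\rm
For $D=2$, the function in Lemma~\ref{lem:example} is $u=2\sin^22\pi x+\sin2\pi x-1$, and its minima are nondegenerate. All hypotheses of Theorem~\ref{thm:main} thus hold for
\[
f(x)=2x+\frac\eta\pi(1-\cos2\pi x)-\frac\eta{2\pi}\sin4\pi x
\]
with any sufficiently small $\eta\ne0$.
\end{remark}

\begin{remark}\rm
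The loss cannot be seen at a fixed time. In the symmetric filter, each difference $|z_{k,i}-z_{k,j}|$ grows by at most the factor $b/a$ per cycle, so $\kappa_k\le8(b/a)^{3k}\kappa_0$, and $\|\kappa_0\|_4\le C$. If $b<a^2$, Lemmas~\ref{lem:bayes} and \ref{lem:upper} then give $\|\Xb_k-\hat x_k\|_2^2\le C(b/a)^{6k}\eps^4$ for all $N\ge10$.
\end{remark}

The last theorem shows that the same mechanism operates in any dimension, with partial observations and with coupling between the stable and the unstable directions.

\begin{theorem}\label{thm:hilbert}
Let Assumptions~\ref{as:hyp} and \ref{as:erg} hold. There are positive constants $c,C,\nu_0,N_0$, and a function $r$ with $r(\nu)\to0$ as $\nu\to0$, such that the following holds. If $N\ge N_0$ and $\nu=\eps\sqrt N\le\nu_0$, then the symmetric filter satisfies, almost surely,
\begin{equation}\label{eq:Hcluster}
\limsup_{T\to\infty}\frac1T\sum_{k=1}^T\Big(1-\frac{\max_i|z_{k,i}|}{\sqrt{N-1}}\Big)\le r(\nu),
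\end{equation}
where $z_{k,i}$ are the standardized values of $\pi_kX_{k,i}$, and
\begin{equation}\label{eq:Hcov}
c\,\eps\sqrt N\le\liminf_{T\to\infty}\frac1T\sum_{k=1}^T\big|\eps^{-2}Q_k^\ff-P_k^\circ\big|\le\sup_{k\ge1}\big|\eps^{-2}Q_k^\ff-P_k^\circ\big|\le C\eps\sqrt N .
\end{equation}
The constants and $r$ depend only on $|H|$, the bounds in the assumptions, and the law of the sequence $(\varphi_k,|\omega_k|)$.
\end{theorem}

\begin{proof}
Assume $\beta>0$, and let $W_k=G(y_k)/s(y_k)$, with $y_k$ as in Lemma~\ref{lem:curve}. This vector lies in an interval of length $O(\nu)$. Lemmas~\ref{lem:shape} and \ref{lem:curve} give (\ref{eq:steps}) with $\eta_k=\nu$, and hence (\ref{eq:block}). We have $\bar\varphi_kW_k\ge\beta W_k-|\bar\varphi_k-\beta|$, and $\Phi(y_1)$ is finite. By the ergodic theorem, almost surely for every $L$,
\[
\beta\limsup_{T\to\infty}\frac1T\sum_{k=1}^TW_k\le CL\nu+E\Big|\frac1L\sum_{j=0}^{L-1}\varphi_j-\beta\Big| .
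\]
Take $L=\lceil\nu^{-1/2}\rceil$ and call the right side $\beta r(\nu)$. It tends to zero with $\nu$, again by the ergodic theorem. This proves (\ref{eq:Hcluster}).

The upper bound in (\ref{eq:Hcov}) is in Lemma~\ref{lem:apriori}. For the lower bound, expand $f$ about $\Xb_k$. By (\ref{eq:line}) and Lemma~\ref{lem:apriori},
\[
f(X_{k,i})=f(\Xb_k)+M_k(X_{k,i}-\Xb_k)+\tfrac12\eps^2z_{k,i}^2\omega_k+O\big(\eps(\eps+\nu^2)(1+|z_{k,i}|)\big).
\]
The quadratic term is $O(\eps\nu|z_{k,i}|)$. Taking the ensemble covariance and using (\ref{eq:line}) once more, we get
\[
P_{k+1}=M_k\mathcal A(P_k)M_k^*+\tfrac12\eps\sk(y_k)\big(M_kp_k\otimes\omega_k+\omega_k\otimes M_kp_k\big)+O(\eps+\nu^2).
\]
Subtract (\ref{eq:ric}). Since $|u\otimes v+v\otimes u|\ge|u||v|$, $|M_kp_k|\ge c$, and $\mathcal A$ is Lipschitz,
\[
\eps|\sk(y_k)|\,|\omega_k|\le C\big(|P_{k+1}-P_{k+1}^\circ|+|P_k-P_k^\circ|+\eps+\nu^2\big).
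\]
Average over $k$ and apply Lemma~\ref{lem:skew}. Almost surely,
\[
C\liminf_{T\to\infty}\frac1T\sum_{k=1}^T|P_k-P_k^\circ|\ge\nu\Big(E|\omega_0|-C\big(r(\nu)+N^{-1/2}+\nu\big)\Big).
\]
Here $E|\omega_0|>0$, because $\beta\ne0$. The lower bound follows for small $\nu_0$ and large $N_0$.
\end{proof}

\begin{remark}\rm
Two classes of examples are immediate. At a hyperbolic equilibrium with one positive unstable eigenvalue whose eigenvector is observed, $\beta$ is a nonzero linear functional of $D^2f(x_0)(p_0,p_0)$, so $\beta\ne0$ outside a hyperplane. For a chaotic example, take $(x,w)\mapsto(f(x),F(x,w))$, with $f\in\mathcal E_D$ nondegenerate, $F$ periodic in $x$ and uniformly contracting in $w$ with bounded first three derivatives, and only $x$ observed. The Smale solenoid over $f$ has this form. If $x$ modulo $1$ has the density $\rho$, then $\beta=\beta(f)$. In this example the first components of the members evolve by the scalar filter. With the Gaussian inputs of Section~\ref{sec:scalar}, Theorem~\ref{thm:main}(i) therefore applies to them for all $N\ge N_0$.
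\end{remark}

\end{document}
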